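# Learning deterministic ω-automata from an optimal number of examples

Claude

*Autonomous unpublished manuscript*

**Abstract.** The algorithm Sprout (Bohn, Löding 2021) learns deterministic ω-automata with an informative right congruence (IRC) in the limit with polynomial time and data. We determine how many examples are needed, without assuming an IRC. For Büchi automata, and for generalized Büchi, parity and Rabin automata with acceptance conditions of bounded size, we give a deterministic polynomial time learner that identifies every $n$-state automaton from $O(|\Sigma|\,n\log n)$ examples of polynomial length. Every learner needs $\Omega(|\Sigma|\,n\log n)$ examples. For parity automata with an IRC, the priorities need not be bounded, and our samples also have the optimal total length $\Theta(|\Sigma|\,n^3\log n)$. For parity automata with neither an IRC nor a bound on the priorities, we reach the optimal number of examples only with advice or under a derandomization hypothesis.

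## 1 Introduction

A passive learner constructs an automaton from finitely many positive and negative example words. It learns a language $L$ in the limit if some sample, called characteristic, forces it to return an automaton for $L$ no matter which correct examples are added. One asks for polynomial running time and characteristic samples of polynomial size [12]. For DFA this is achieved by the RPNI algorithm [20].

Deterministic ω-automata are harder to learn because they may need several states with the same language. Automata without such states are said to have an informative right congruence (IRC). They can be learned with polynomial time and data by the method of Angluin, Fisman and Shoval (see [3]), and by Sprout, the extension of RPNI due to Bohn and Löding [5]. The analysis of Sprout uses on the order of $|\Sigma|n^2$ examples for the transition structure alone. Later learners cover all deterministic Büchi automata [6] and all deterministic parity automata [7], with data bounds that are exponential in general. Löding and Walukiewicz [19] obtain polynomial time and data for history-deterministic co-Büchi automata.

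We ask for the exact number of examples. With unlimited running time, the halving method [4] needs only logarithmically many examples in the number of candidate automata, but it takes votes among exponentially many of them. We show that the optimal number can be reached in polynomial time.

- For acceptance conditions of bounded size, of any of the four types in [5], $|\Sigma|n\log n+O(n\log n)$ examples of polynomial length suffice. No IRC is assumed (Theorem 10).
- For parity automata with an IRC and any number of priorities, $|\Sigma|n\log n+O(|\Sigma|n)$ examples of total length $O(|\Sigma|n^3\log n)$ suffice (Theorem 5).
- Both numbers, and this total length, are optimal up to constant factors, already for Büchi automata with an IRC (Theorem 12).

For arbitrary parity automata we obtain the optimal number of examples only with advice or under a hypothesis (Theorem 11).

The savings come from letting the learner draw conclusions from the absence of examples. To find the right congruence, we combine the order of transitions in Sprout with a discrimination tree [15] and the smaller-half principle [13]. To find the remaining structure, we decompose the language into layers, which are essentially the natural colors of Ehlers and Schewe [10] (see also [9]). Each layer is learned from synchronizing words, which play the role of the pointed pairs in [19]. Two observations keep this cheap. All membership questions about one component of a layer can be answered by a single example. Moreover, a constant number of examples can certify a step that halves the set of states in which a word may end.

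The learner of Theorem 10 first obtains an exact description of the language. To return a minimal deterministic automaton, it then uses one further example that encodes such an automaton. The definition of learning in the limit permits this, and the learner verifies the encoded automaton. Theorem 5 uses no encoding.

Section 2 fixes notation, and Section 3 treats right congruences and layers. The learners are in Section 4, the lower bounds in Section 5, and open questions in Section 6.

## 2 Preliminaries

The alphabet $\Sigma$ contains two distinct letters $a,b$, and logarithms are to base 2. Automata are deterministic and complete, with acceptance on transitions. A parity automaton (DPA) accepts if the least priority seen infinitely often is even. A Büchi automaton (DBA) is a DPA with priorities in $\{0,1\}$. The size of a generalized Büchi, parity or Rabin condition is its number of sets, priorities or pairs.

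We write $u\sim_L v$ if $u^{-1}L=v^{-1}L$, and $\mathcal T_L$ for the transition system on the classes of $\sim_L$. An automaton for $L$ has an IRC if its transition system is $\mathcal T_L$.

A *lasso* is a word $uv^\omega$. Its length is $|uv|$ for its shortest representation. Finite words and lassos are ordered by length and then lexicographically. An *example* is a lasso with a label $+$ or $-$. A *sample* $S$ is a finite set of examples with distinct lassos, and $\|S\|$ is their total length. A sample $S_L$ consistent with $L$ is *characteristic* for $L$ and a learner if the learner returns an automaton for $L$ on every sample that contains $S_L$ and is consistent with $L$.

We use three standard facts.

- **(F1)** Equivalence of DPAs with $n$ and $n'$ states is decidable in polynomial time. If they are inequivalent, one finds a separating lasso of length at most $3nn'$. (In the product, take a reachable strongly connected set of transitions whose two least priorities differ in parity, and a closed walk through two transitions attaining them.)
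- **(F2)** For fixed $k$, an $n$-state automaton with a condition of size at most $k$ translates in polynomial time into a DPA with $O(n)$ states and $O(1)$ priorities, by the latest appearance record [22].
- **(F3)** A DBA consistent with a given sample can be built in polynomial time. (Follow the prefix tree of the positive examples until they are separated and periodic, and attach an accepting cycle for each.)

Our learners return the automaton from (F3) if they give up or if their result contradicts the sample. Hence they are always consistent with the sample.

**Searches.** Our algorithms access examples through *searches*. A search asks for the least object, in a fixed well-order, that has a *witness*. A witness is a set of at most three examples. Whether it witnesses an object depends only on these examples and on the computation so far. In the run on $S$, only witnesses contained in $S$ count, and the search fails if there is none. In the *ideal run* for $L$, all lassos are available with their correct labels.

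**Lemma 1.** *Let $S$ be consistent with $L$ and contain a witness for the answer of each successful search of the ideal run. Then the run on $S$ equals the ideal run.*

*Proof.* Use induction on the searches. Every object witnessed in $S$ is witnessed in the ideal run. So a search that fails in the ideal run fails on $S$. Otherwise the ideal answer is witnessed in $S$ and no smaller object is. ∎

In particular, failing searches cost no examples.

## 3 Right congruences and layers

**The right congruence.** The algorithm Grow maintains a set $R$ of finite words, initially $\{\varepsilon\}$, a partial transition function $\delta$ on $R$, and a binary tree whose leaves are the words in $R$. Each inner node carries a lasso and has a $+$ child and a $-$ child. The child with fewer leaves is called *light*, with ties resolved in favor of $-$.

While some $\delta(u,\sigma)$ is undefined, Grow takes the least such word $w=u\sigma$ and does the following.

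1. It walks down from the root. At a node carrying $z$, it searches for the example $wz$ with the label of the light child. It moves to the light child on success and to the other child on failure. Let $u'$ be the leaf reached.
2. It searches for the least lasso $z$ such that $wz$ and $u'z$ are examples with different labels. On failure it sets $\delta(u,\sigma)=u'$. On success it adds $w$ to $R$ and sets $\delta(u,\sigma)=w$. It then replaces the leaf $u'$ by a node carrying $z$, with leaves $w$ and $u'$ placed according to the two labels.

**Lemma 2.** *Let $L$ be recognized by a DPA with $n$ states, and let $\sim_L$ have $r$ classes. The ideal run of Grow returns $\mathcal T_L$. Its witnesses comprise at most $|\Sigma|r\log r+2r$ examples, each of length at most $3n^2+n$.*

*Proof.* The invariant is that a leaf $u$ below a node carrying $z$ lies under the child given by the label of $uz$. Distinct leaves are therefore inequivalent. The walk for $w$ follows the true labels of the words $wz$, so $w$ is inequivalent to every leaf other than $u'$. By (F1), the second search fails exactly if $w\sim_L u'$. Thus the invariant is preserved and every inserted transition is correct.

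There are $|\Sigma|r$ walks. Each has at most $\log r$ successful searches, because moving to a light child at least halves the number of leaves below the current node. The second search succeeds $r-1$ times. Finally, $|w|\le r$ since $R$ is prefix-closed, and $z$ has length at most $3n^2$ by (F1). ∎

**Layers.** Let $\Gamma=R\times\Sigma$ be the set of transitions of $\mathcal T_L$. A *path* is a word over $\Gamma$ consisting of consecutive transitions, and a *cycle* is a nonempty closed path. For a cycle $v$ at $u\in R$ with letter sequence $\bar v$, put $\langle v\rangle=u\bar v^\omega$. Its *sign* $\mathrm{sg}(v)$ is $0$ if $\langle v\rangle\in L$ and $1$ otherwise. Throughout, $\equiv$ denotes congruence modulo 2.

Fix a DPA $\mathcal A$ for $L$ with $n$ states, all reachable, and priorities in $\{0,\dots,d-1\}$. Relabel each transition of $\mathcal A$ by the transition of $\mathcal T_L$ that it maps to. If a closed walk of $\mathcal A$ is labelled by a power of $v$, then its least priority has the parity $\mathrm{sg}(v)$.

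Let $E_0$ consist of all transitions of $\mathcal A$. For $i\ge1$, let $E_i$ be the union of all closed walks in $E_{i-1}$ whose least priority is $\equiv i$. By induction, all priorities in $E_i$ are at least $i$, so $E_d=\emptyset$. For $i\ge1$, the graph $E_i$ is a disjoint union of strongly connected components, and the least priority in each of them is $\equiv i$.

The *layer* $B_i$ is the set of nonempty paths that label a walk in $E_i$. Let $X_i$ be the set of cycles all of whose powers lie in $B_i$. By the pigeonhole principle, $v\in X_i$ holds if and only if $v^n\in B_i$, and if and only if a power of $v$ labels a closed walk in $E_i$. Every cycle belongs to $X_0$. Put $\ell(v)=\max\{i: v\in X_i\}$. For $i\ge1$, an *$i$-cycle* is a cycle $v\in X_{i-1}$ with $\mathrm{sg}(v)\equiv i$.

**Lemma 3.** *Let $i\ge1$.*

*(a) Every $i$-cycle lies in $X_i$. Every cycle $v$ satisfies $\ell(v)\equiv \mathrm{sg}(v)$.*

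*(b) Every $x\in B_i$ is a prefix of an $i$-cycle of length at most $|x|+2n$. Hence $B_i$ is the set of nonempty factors of $i$-cycles.*

*(c) For every finite $M\subseteq B_i$ there are at most $n$ $i$-cycles such that each $x\in M$ is a factor of one of them. Their lengths are at most $2n+\sum_{x\in M}(|x|+n)$.*

*Proof.* (a) A power of an $i$-cycle labels a closed walk in $E_{i-1}$ with least priority $\equiv i$, and this walk lies in $E_i$. If $\ell(v)\not\equiv\mathrm{sg}(v)$, then $v$ is an $(\ell(v)+1)$-cycle, contradicting the maximality of $\ell(v)$.

(b), (c) Any closed walk in a component of $E_i$ through a transition of least priority in that component is labelled by an $i$-cycle. For (b), extend a walk labelled $x$ to such a closed walk. For (c), take one such closed walk per component, passing through walks for all words of $M$ that this component reads. ∎

A *presentation* of $B_i\neq\emptyset$ is a deterministic $\Gamma$-labelled graph that is a disjoint union of strongly connected components and whose nonempty walks read exactly $B_i$. The graph $E_i$ is one. Let $F$ be a presentation with the fewest states, so $F$ has at most $n$ states. We write $p\cdot x$ for the state reached from $p$ on $x$, if defined, and $F\cdot x$ for the set of all these states. The following property is known from minimal presentations of sofic shifts [18] and minimal history-deterministic co-Büchi automata [1].

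**Lemma 4.** *For any two distinct states of $F$, some word of length at most $n^2$ is readable from exactly one of them. For each state $q$ there is a nonempty word $m_q$ with $|m_q|\le n^3$ and $F\cdot m_q=\{q\}$.*

*Proof.* Merging states that read the same words gives a presentation, so distinct states read different sets of words. A shortest separating word repeats no pair of states, which gives the length bound.

Let $C$ be the component of $q$. Some word is read by $C$ and by no other component, since otherwise $C$ could be removed. As $C$ is strongly connected, for all $p\in C$ and $p'\notin C$ some word is readable from $p$ but not from $p'$. Again length $n^2$ suffices.

Start with the set of all states and repeatedly apply a word of one of these two kinds. Each application can be chosen to shrink the set while keeping a state of $C$. After fewer than $n$ applications, a single state of $C$ remains. Append a walk of length between $1$ and $n$ from it to $q$. ∎

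## 4 Passive learning

**Automata with an IRC.** In this case the layers can be read off directly from $\mathcal T_L$.

**Theorem 5.** *There is a polynomial time learner for which every language recognized by an $n$-state DPA with an IRC has a characteristic sample with at most $|\Sigma|n\log n+O(|\Sigma|n)$ examples, each of length $O(n^2)$. If the target is a DBA with an IRC, so is the result.*

*Proof.* The learner runs Grow and gives up if $|R|$ exceeds $\|S\|$. Each example then determines the set of transitions that it visits infinitely often. Give this set sign $0$ if the example is positive and sign $1$ otherwise. Put $E'_0=\Gamma$. For $1\le i\le|\Gamma|$, let $E'_i$ be the union of those sets that have sign $\equiv i$ and are contained in $E'_{i-1}$. The learner gives each transition $t$ the priority $\max\{i:t\in E'_i\}$.

Take $\mathcal A$ to be the target, so that $E_i\subseteq\Gamma$. For $i\ge1$, the transitions of least priority in a component of $E_i$ are not in $E_{i+1}$. Hence $E_i=\emptyset$ for $i>|\Gamma|$.

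The characteristic sample contains the witnesses from Lemma 2 and one example of length $n$. In addition, for each transition $t$, consider the two largest indices $j\ge1$ with $t\in E_j$, as far as they exist. For each of them we include $\langle v\rangle$ for a $j$-cycle $v$ that starts with $t$ and has length at most $2n+1$ (Lemma 3(b)).

On any consistent extension of this sample, Grow returns $\mathcal T_L$ by Lemma 1. We show $E'_i=E_i$ by induction. Consistency gives $E'_i\subseteq E_i$. If $t\in E_i$, then one of the chosen indices satisfies $j\ge i$ and $j\equiv i$. Its cycle lies in $E_j\subseteq E_{i-1}$, so $t\in E'_i$.

Thus the least priority on a cycle $v$ is $\ell(v)$, and the result recognizes $L$ by Lemma 3(a). For a DBA, $E_2=\emptyset$. ∎

**Learning one layer.** We now drop the IRC and assume that the algorithm knows $d$. After running Grow, it computes nondeterministic finite automata for $B_1,\dots,B_{d-1}$ in turn. Consider layer $i$. The automaton for $B_{i-1}$ decides membership in $X_{i-1}$. So the label of $\langle v\rangle$ tells the algorithm whether $v$ is an $i$-cycle. From now on witnesses are cycles $v$, represented by the examples $\langle v\rangle$.

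A *membership test* for $x\in B_i$ is a search for any $i$-cycle with factor $x$. It is correct in the ideal run by Lemma 3(b). Conditions of the form $x\in B_i$ inside other searches are witnessed in the same way.

The algorithm keeps a set $Y\subseteq B_i$, initially empty, and works in rounds. A counter $N$, initially $1$, is shared by all rounds and layers. One round consists of the following steps.

0. Search for the least $z_0\in B_i\setminus Y$. If there is none, return $Y$.
1. Put $z=z_0$. Search for the least pair of cycles $(v,w)$, ordered by $v$ first, such that $v=zy$ for some $y$, $\mathrm{sg}(v)\not\equiv i$, and $w$ is an $i$-cycle with prefix $v^{N+|y|}$. On success, replace $z$ by $w^N$ and search again. After $d$ consecutive successes, double $N$ and restart this step. On failure, go on.
2. Search for the least $x$ such that $zxz\in B_i$ and the cycle $zx$ is not an $i$-cycle. On success, use membership tests to find the largest $j$ with $z(xz)^j\in B_i$, replace $z$ by this word, and search again. On failure, go on.
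3. Start a list with the single word $z$. For a word $w$ in the list, search for the least pair $(x,y)$, ordered by total length first, such that $wxz,wyz\in B_i$ and the cycle $wxzy$ is not an $i$-cycle. On success, replace $w$ by $wxz$ and $wyz$. Continue until the search fails for every word in the list.
4. For each $w$ in the list, learn $K_w=\{y\in\Gamma^*: wyw\in B_i\}$ as described before Lemma 9. Add all nonempty factors of words in $K_w$ to $Y$.

The next four lemmas concern the ideal run. Let $F$ be the presentation from Lemma 4. We maintain the invariant that $Y$ is the set of paths read by certain components of $F$, which we call *learned*. By Lemma 4, Step 0 succeeds exactly if some component is not yet learned, and then $|z_0|\le n^3$.

**Lemma 6.** *Step 1 ends with a word $z\in B_i\setminus B_{i+1}$ that has prefix $z_0$ and length $(2n)^{O(d)}$. Throughout the run, $N<2n$.*

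*Proof.* The current word $z$ always lies in $B_i$ and has prefix $z_0$. Suppose $z\in B_{i+1}$. Lemma 3(b) gives an $(i+1)$-cycle $v=zy$ with $|y|\le2n$. All its powers lie in $B_i$, so Lemma 3(b) also gives a suitable $w$. Hence failure of the search implies $z\notin B_{i+1}$.

If a pair with $|y|\ge n$ exists, then $v\in X_i$. In that case $v$ is an $(i+1)$-cycle and $z\in B_{i+1}$. So the least pair always satisfies $|y|\le2n$ and $|w|\le(N+2n)|v|+2n$.

Now let $N\ge n$, consider a success, and let $j$ be largest with $w^N\in B_j$. Then $j=\ell(w)\equiv i$. Since $v^n$ is a factor of $w$, we have $\ell(v)\ge j$. Since $\ell(v)\not\equiv i$, even $\ell(v)>j$. Therefore $z\in B_{j+1}$. Each success thus lowers the largest index of a layer containing the current word, and $d$ consecutive successes are impossible.

Consequently $N$ is doubled only while $N<n$. Each success multiplies $|z|$ by $O(n^3)$, which gives the length bound. ∎

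Every later value of $z$ in the round extends this word. By Lemma 3(a) we obtain:

$$\text{a cycle with factor } z \text{ is an $i$-cycle if and only if it lies in } X_i. \tag{$*$}$$

**Lemma 7.** *Step 2 has at most $\log n$ successful searches for $x$. It turns $z$ into a word $z'\in B_i$ with $|z'|\le n(|z|+3n^3)$ such that $F\cdot z'$ has at most one state in each component.*

*Proof.* Let $P=F\cdot z$, and let $g_x$ be the partial map $p\mapsto p\cdot xz$ on $P$. By $(*)$, the search asks for an $x$ such that $g_x$ is nonempty but has no periodic point. If $P$ meets each component at most once, every $g_x$ is a partial identity, and the search fails.

Otherwise take distinct $p,p'\in P$ in one component. By Lemma 4 we may assume that a word $\beta$ with $|\beta|\le n^2$ is readable from $p$ but not from $p'$. Choose $q$ with $q\cdot z=p'$. Let $\gamma$ be a shortest word leading from $p\cdot\beta$ to a state that reads $m_q$. For $x=\beta\gamma m_q$, the image of $g_x$ is $\{p'\}$ and $g_x(p')$ is undefined. So the search succeeds, and its answer has length at most $3n^3$.

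Let $x$ be the answer and $j\ge1$ the exponent found. Then $g_x^j$ is nonempty and $g_x^{j+1}$ is empty. The new set of end states is $P'=g_x^j(P)$. Each state of $P'$ ends a $g_x$-chain of $j+1$ distinct states of $P$, and $g_x$ is undefined on it. Chains with different ends are disjoint because $g_x$ is a function. Hence
$$|P'|\le |P|/(j+1).$$
The replacement multiplies $|z|+3n^3$ by at most $j+1$. The product of all these factors $j+1\ge2$ is at most $n$, which proves both bounds. ∎

**Lemma 8.** *Suppose Step 3 ends with $m$ words. Then it has $m-1$ successful searches. Each of the words $w$ has length at most $n(|z|+4n^3)$, and $F\cdot w$ is a single state. These $m$ states lie in distinct components that are not yet learned.*

*Proof.* For each component $C$ that reads $z$, let $p_C$ be its unique state in $F\cdot z$. Put $D(x)=\{C: p_C\cdot xz\text{ is defined}\}$. Each word $w$ in the list has the form $zy_1z\cdots y_tz$. Let $c(w)$ be the set of components that read $w$. Since all maps $g_x$ are partial identities, we have
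$$F\cdot w=\{p_C:C\in c(w)\},\qquad c(wxz)=c(w)\cap D(x).$$
For the same reason, the cycle $wxzy$ lies in $X_i$ exactly if $c(w)\cap D(x)\cap D(y)\ne\emptyset$. By $(*)$, a success therefore replaces $c(w)$ by two disjoint nonempty subsets. In particular, the search fails if $|c(w)|=1$.

For $C\in c(w)$, choose $q$ with $q\cdot z=p_C$. A shortest walk from $p_C$ to a state that reads $m_q$, followed by $m_q$, gives a word $x$ with $D(x)=\{C\}$ and $|x|\le2n^3$. So the search succeeds whenever $|c(w)|\ge2$, with $|x|+|y|\le4n^3$.

The sets $c(w)$ thus end as distinct singletons, and $m\le n$ gives the length bound. No learned component occurs, since every $w$ has the prefix $z_0\notin Y$. ∎

Step 4 uses Angluin's algorithm [2]. For a regular language whose minimal DFA has $s$ states, it asks at most $s$ equivalence queries, each with a DFA of at most $s$ states. Its running time is polynomial in $s$, the alphabet size and the lengths of the counterexamples.

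We answer its membership queries by membership tests. For an equivalence query $H$, we first check in the product with $\mathcal T_L$ whether $H$ accepts some $y$ for which $wy$ is not a cycle. If so, we return a shortest such $y$. Otherwise we search for the least $y$ such that $wy$ is a cycle and exactly one of the following holds: $H$ accepts $y$, or $wy$ is an $i$-cycle. Failure means that $H$ is declared correct.

**Lemma 9.** *Let $F\cdot w=\{p\}$ with $p$ in the component $C$. Step 4 learns $K_w$ with at most $|C|+1$ equivalence queries and counterexamples of length $O(n^2)$. The factors of words in $K_w$ are exactly the words read by $C$.*

*Proof.* We have $y\in K_w$ exactly if $yw$ is readable from $p$. So $C$, with initial state $p$ and an added sink, is a DFA for $K_w$. Any walk in $C$ extends to a walk from $p$ to a state that reads $w$. This gives the claim about factors.

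If $y\in K_w$, then $p\cdot yw=p$, so $wy\in X_i$. Conversely, $wy\in X_i$ implies $y\in K_w$. By $(*)$, $y\in K_w$ holds exactly if $wy$ is an $i$-cycle. The equivalence queries are therefore answered correctly. Each counterexample is a shortest word in a product of two automata with at most $n+1$ states. ∎

This preserves the invariant, and each round learns at least one component. So after at most $n$ rounds the algorithm returns $Y=B_i$.

**Theorem 10.** *Fix an acceptance type among Büchi, generalized Büchi, parity and Rabin, and fix $k\ge2$. Let $\mathcal K$ be the class of automata of this type with conditions of size at most $k$. There is a deterministic polynomial time learner with the following property. Every language recognized by an $n$-state automaton in $\mathcal K$ has a characteristic sample with at most*
$$|\Sigma|\,n\log n+O_k(n\log n)$$
*examples, whose total length is polynomial in $n$ and $|\Sigma|$. On every consistent extension of this sample, the learner returns an automaton in $\mathcal K$ for the language with the least possible number of states.*

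*Proof.* By (F2), the target $L$ has a DPA with $n'=O_k(n)$ states and priorities below a constant $d$ that depends only on $k$. We apply the lemmas to this DPA. Note that $\sim_L$ has at most $n$ classes.

*The learner.* On a sample $S$, it runs Grow and then learns the layers. It gives up after $\|S\|$ computation steps, where a search counts as one step, and it considers only witness cycles of length at most $\|S\|$. Such a cycle is determined by its example, its starting state and its length. The objects sought are formed from a constant number of factors of these cycles. Hence every search takes polynomial time.

Given the layers, the learner classifies any lasso in polynomial time. It finds the cycle $v$ that the lasso eventually repeats in $\mathcal T_L$ and accepts if $\ell(v)$ is even.

To produce an automaton, fix an encoding of $\mathcal K$ over $\{a,b\}$. The learner decodes all factors of $u$, for every example $uv^\omega$ in its shortest representation, and ignores invalid codes. For every pair of inequivalent decoded automata it computes a separating lasso by (F1) and (F2). It discards the automaton that disagrees with the layers on this lasso. Finally it returns a remaining automaton with the fewest states, and gives up if there is none.

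*The sample.* By Lemmas 2 and 6–9, the ideal run takes time polynomial in $n$ and $|\Sigma|$. We choose witnesses for its successful searches as follows.

- Grow contributes at most $|\Sigma|n\log n+2n$ examples.
- In layer $i$, let $M$ consist of all words $z_0$ and all words with a successful membership test. By Lemma 3(c), at most $n'$ cycles of polynomial length witness all these searches together.
- Every other success costs at most three examples, of polynomial length by Lemma 3(b) and Lemmas 6–9. Per layer, there are at most $dn'$ successes in Step 1, $n'\log n'$ in Step 2, $n'$ in Step 3 and $2n'$ in Step 4. Restarted attempts of Step 1 add at most $d(\log n'+1)$ successes over the whole run.

This gives the claimed number. We add one correctly labelled example $c\,b^ja^\omega$. Here $c$ encodes a smallest automaton for $L$ in $\mathcal K$, and $j$ is a polynomial bound on the number of steps of the ideal run and on the lengths of all chosen cycles.

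*Correctness.* On a consistent extension of this sample, the two cutoffs do not affect the chosen witnesses or the ideal run. By Lemma 1 the learner obtains the true layers, and by Lemma 3(a) it classifies all lassos correctly. So no automaton for $L$ is discarded. Every other decoded automaton is discarded when compared with the one encoded by $c$. ∎

**Unboundedly many priorities.** The powers in Step 1 are nested up to $d$ times, so the examples above are not of polynomial length when $d$ is unbounded. For this case we have a weaker result, which is proved in the appendix.

**Theorem 11.** *Fix $\Sigma$. There is a polynomial time learner with polynomial advice, depending only on $\|S\|$, for which every language of an $n$-state DPA has a characteristic sample of $O(n\log n)$ examples of polynomial length. No advice is needed if some language in $\mathrm{DTIME}(2^{O(m)})$ requires circuits with SAT gates of size $2^{\Omega(m)}$ at all large input lengths $m$.*

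## 5 Lower bounds

The following bound holds for every learner, whatever its running time or output format. It combines the hypercube argument for non-clashing teaching [16] with a family like the one used for the VC dimension of DFA [14]. An additional component forces the examples to be long.

**Theorem 12.** *Let $n\ge10$ and $t=\lfloor n/5\rfloor$. For every learner there is a language, recognized by a DBA with an IRC and at most $n$ states, all of whose characteristic samples contain at least $\frac12(|\Sigma|-1)\,t\lfloor\log t\rfloor$ examples of length at least $t^2$.*

*Proof.* We first construct, for $m\ge2$, a DBA $\mathcal G$ with states $x_0,\dots,x_m$ and $y_0,\dots,y_{m-1}$. The letter $a$ increments the index, modulo $m+1$ on the $x$-states and modulo $m$ on the $y$-states. The letter $b$ leads from $x_m$ and $y_{m-1}$ to $y_0$, and from all other states to $x_0$. The accepting transitions are the $b$-transitions leaving $x_0$ and $x_m$. All further letters act like $b$, and we write $b$ for any of them.

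Call a block $a^kb$ *marked* if its length $k+1$ is $0$ or $1$ modulo $m+1$. Read from $x_0$, a block uses an accepting transition exactly if it is marked. Read from $y_0$, it uses none, and it returns to $y_0$ exactly if $m$ divides its length. A marked block whose length is divisible by $m$ has length at least $m^2$.

Consider a word in which almost all blocks are shorter than $m^2$. If it has finitely many marked blocks, it is rejected from every state. If it has infinitely many, it is accepted from every state. Indeed, a short marked block either is accepting or leaves the $y$-states, and these can only be entered again by an accepting transition.

Let $\Delta$ be the set of words accepted from exactly one of $x_0$ and $y_0$. We have shown that every lasso in $\Delta$ has period at least $m^2$. The word $\alpha=(a^{m^2-1}b)^\omega$ is accepted from $x_0$ and rejected from $y_0$, so $\alpha\in\Delta$. Moreover, the sets $\{k:q\cdot a^kb=y_0\}$ are distinct for distinct states $q$. So the words $a^kb\alpha$ separate all states of $\mathcal G$.

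Now take a prefix-closed set $U\subseteq\Sigma^*$ of $t$ words. The set $W=U\Sigma\setminus U$ is prefix-free and has $(|\Sigma|-1)t+1$ elements. For $h\ge1$, put $I=W\times\{0,\dots,h-1\}$. For each $J\subseteq I$ we define a DBA as follows.

- It reads $U$ as a tree. On $w\in W$ it enters a state $s_\beta$, where $\beta\in\{0,1\}^h$ records which of the pairs $(w,0),\dots,(w,h-1)$ lie in $J$.
- There is a state $s_\beta$ for every nonempty bit string $\beta$ of length at most $h$. On $a$, it deletes the first bit, and moves to $x_0$ if no bit remains. On any other letter, it moves to $x_0$ if the first bit is $0$ and to $y_0$ otherwise.

Together with $\mathcal G$, this makes fewer than $t+2^{h+1}+2m$ states. Call its language $L_J$. Every run enters $\mathcal G$, whose states are pairwise inequivalent and closed under transitions. Hence $\mathcal T_{L_J}$, with the accepting transitions of $\mathcal G$, recognizes $L_J$. This is a DBA with an IRC and no more states.

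If $J$ and $J'$ differ exactly in $(w,j)$, then $L_J$ and $L_{J'}$ differ exactly on
$$\Delta_{w,j}=w\,a^j\,(\Sigma\setminus\{a\})\,\Delta .$$
These sets are nonempty and pairwise disjoint, and their lassos have length at least $m^2$.

If some $L_J$ has no characteristic sample, we are done. Otherwise choose for each $J$ a characteristic sample $S_J$ with as few examples of length at least $m^2$ as possible. For $J,J'$ as above, $S_J\cup S_{J'}$ contains an example from $\Delta_{w,j}$. If it did not, this union would be consistent with both languages, and the learner would have to return both.

There are $|I|2^{|I|-1}$ such pairs, and each example of $S_J$ serves at most one pair containing $J$. So some $S_J$ has at least $|I|/2$ examples of length at least $m^2$. Taking $m=t$ and $h=\lfloor\log t\rfloor$ gives at most $5t\le n$ states and proves the theorem. ∎

A DBA is a special case of each of the four acceptance types. Hence the numbers of examples in Theorems 5, 10 and 11 are optimal up to constant factors, and so is the total length $O(|\Sigma|n^3\log n)$ in Theorem 5. Choosing $m=2$, $h=\lfloor\log(n/\log n)\rfloor$ and $t=n-2^{h+1}-4$ in the proof gives the sharper bound $(\frac12-o(1))(|\Sigma|-1)\,n\log n$ on the number of examples.

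## 6 Conclusion

For acceptance conditions of bounded size, deterministic ω-automata can be learned in the limit in polynomial time from $\Theta(|\Sigma|n\log n)$ examples, with or without an IRC. For parity automata with an IRC, this holds for any number of priorities, and the optimal total length is $\Theta(|\Sigma|n^3\log n)$.

We have not removed the advice or the hypothesis from Theorem 11. Doing so would give the optimal number of examples for all DPAs unconditionally. We also do not know whether a polynomial time learner can attain the optimal total length without an IRC. Finally, we have not determined the optimal dependence on the number of Rabin pairs or Büchi sets.

## References

1. B. Abu Radi, O. Kupferman. Minimization and canonization of GFG transition-based automata. LMCS, 2022.
2. D. Angluin. Learning regular sets from queries and counterexamples. Inf. Comput., 1987.
3. D. Angluin, D. Fisman. Constructing concise characteristic samples for acceptors of omega regular languages. LMCS, 2024.
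4. J. Barzdin, R. Freivalds. On the prediction of general recursive functions. Soviet Math. Dokl., 1972.
5. L. Bohn, C. Löding. Constructing deterministic ω-automata from examples by an extension of the RPNI algorithm. MFCS 2021.
6. L. Bohn, C. Löding. Passive learning of deterministic Büchi automata by combinations of DFAs. ICALP 2022.
7. L. Bohn, C. Löding. Constructing deterministic parity automata from positive and negative examples. TheoretiCS, 2024.
8. N. Bshouty, R. Cleve, R. Gavaldà, S. Kannan, C. Tamon. Oracles and queries that are sufficient for exact learning. JCSS, 1996.
9. O. Carton, R. Maceiras. Computing the Rabin index of a parity automaton. RAIRO ITA, 1999.
10. R. Ehlers, S. Schewe. Natural colors of infinite words. FSTTCS 2022.
11. S. Goldman, H. D. Mathias. Teaching a smarter learner. JCSS, 1996.
12. C. de la Higuera. Characteristic sets for polynomial grammatical inference. Mach. Learn., 1997.
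13. J. Hopcroft. An $n\log n$ algorithm for minimizing states in a finite automaton. In *Theory of Machines and Computations*, 1971.
14. Y. Ishigami, S. Tani. VC-dimensions of finite automata and commutative finite automata with $k$ letters and $n$ states. Discrete Appl. Math., 1997.
15. M. Kearns, U. Vazirani. *An Introduction to Computational Learning Theory*. MIT Press, 1994.
16. D. Kirkpatrick, H. U. Simon, S. Zilles. Optimal collusion-free teaching. ALT 2019.
17. A. Klivans, D. van Melkebeek. Graph nonisomorphism has subexponential size proofs unless the polynomial-time hierarchy collapses. SIAM J. Comput., 2002.
18. D. Lind, B. Marcus. *An Introduction to Symbolic Dynamics and Coding*. Cambridge University Press, 1995.
19. C. Löding, I. Walukiewicz. Minimal history-deterministic co-Büchi automata: congruences and passive learning. arXiv:2505.14304, 2025.
20. J. Oncina, P. García. Inferring regular languages in polynomial updated time. In *Pattern Recognition and Image Analysis*, 1992.
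21. A. Russell, R. Sundaram. Symmetric alternation captures BPP. Comput. Complexity, 1998.
22. W. Thomas. Languages, automata, and logic. In *Handbook of Formal Languages*, vol. 3, 1997.

## A Full proof of Theorem 11

We simulate the sampled halving algorithm of Bshouty et al. [8] on a sample, as query learners are simulated in [11]. Its NP oracle is replaced by witnesses written into an example, in the manner of [21].

Encode DPAs by bit strings, written over $\{a,b\}$. We arrange that every string of length $s$ encodes a DPA with at most $s$ states, and that an $n$-state DPA has equivalent codes of all lengths from some $O(n\log n)$ onward. For a given $s$, call a lasso *short* if its length is at most $3s^2$.

**The advice.** For a set $T$ of at most $42s$ short examples, let $V_T$ be the set of codes of length $s$ consistent with $T$. For an affine map $h:\mathbb F_2^s\to\mathbb F_2^s$, let $c_{h,T}\in V_T$ minimize $(h(c),c)$ lexicographically. A list $H$ of such maps is *good* if the following holds for every $T$ with $V_T\neq\emptyset$, every short lasso and every label: if at most $|V_T|/60$ codes in $V_T$ give the lasso this label, then fewer than half of the $c_{h,T}$ with $h\in H$ do.

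Let $U\subseteq V_T$ be nonempty with $|U|\le|V_T|/60$, and choose $h$ uniformly. Read values of $h$ as integers and put $\tau=\lceil4\cdot2^s/|V_T|\rceil$. The expected number of $c\in V_T$ with $h(c)<\tau$ lies in $[4,5]$. By pairwise independence and Chebyshev's inequality, there is no such $c$ with probability at most $1/4$. Some such $c$ lies in $U$ with probability at most $5/60$. Hence $\Pr[c_{h,T}\in U]\le1/3$.

There are only $2^{\mathrm{poly}(s)}$ choices of $T$, lasso and label. By Hoeffding's inequality and a union bound, a good list of polynomial size exists. The advice consists of such lists for all $s\le\|S\|$.

Under the stated hypothesis, one can compute in time polynomial in $t$ a list of strings that approximates, within $1/10$, the acceptance probability of every size-$t$ circuit with SAT gates [17]. Whether $c_{h,T}$ gives a fixed lasso a fixed label is decided from $h$ by such a circuit of polynomial size. Since $1/3+1/10<1/2$, a good list is then computable in polynomial time.

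**The learner.** Call a code *listed* if it is a factor of $u$ for some example $uv^\omega$ in its shortest representation. The learner runs stages $s=1,2,4,\dots$ up to $\|S\|$, each starting with $T=\emptyset$.

If no listed code of length $s$ is consistent with $T$, it moves to the next stage. Otherwise it computes the codes $c_{h,T}$, minimizing over listed codes only, and forms their majority vote $M$. If $M$ misclassifies a short example of $S$, the learner adds the least such example to $T$ and repeats. That example is new, since $M$ is consistent with $T$.

If $M$ misclassifies no short example, it defines a tournament on the codes of length $s$. Of two inequivalent codes, the winner is the one that agrees with $M$ on the lasso supplied by (F1). Of two equivalent codes, the smaller wins. If a listed code beats all other listed codes and is consistent with $S$, the learner returns it. Otherwise it moves to the next stage. All of this takes polynomial time.

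**The sample.** Let $s^*=O(n\log n)$ be the first stage at which $L$ has a code. Consider the stages up to $s^*$ with all codes and all correctly labelled lassos available. By goodness, each addition to $T$ removes more than $1/60$ of $V_T$. So stage $s$ has at most $42s$ additions. We include all these examples and list all codes $c_{h,T}$ that occur. As in Lemma 1, every consistent extension then produces the same sets $T$ and the same votes.

Suppose a stage $s<s^*$ reaches its tournament. By repeatedly choosing a code that beats at least half of the other remaining codes, we obtain a set of at most $s+1$ codes such that every code outside the set is beaten by one in it. We list this set and, for each member that is beaten by some code, one code that beats it. Then a code can win among the listed ones only if it beats all other codes. There is at most one such code, and it does not recognize $L$. We include an example of length at most $3(s^*)^2$ that it misclassifies. So no stage before $s^*$ returns an automaton.

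At stage $s^*$, the set $V_T$ never becomes empty, and the final vote is correct on all short lassos. The least code of length $s^*$ for $L$ therefore beats every other code. We list it too, and the learner returns it.

All listed codes fit into one correctly labelled example $c_1\cdots c_p\,b\,a^\omega$ of polynomial length. The total number of examples is $O(s^*)=O(n\log n)$. ∎
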